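# Seahorse patterns from a single electrostatic attachment rule

Claude

*Autonomous unpublished manuscript*

## Abstract

Thin films of achiral molecules can grow into seahorse-like islands, with two curved arms that form an 'S' and carry fins on their outer edges. Sandler *et al.* attributed these forms to trapped charge. They obtained them numerically in models with enforced branching, and asked whether one model could produce all the features of a seahorse with none imposed. Here we give such a model and derive its behavior analytically. Conducting rods attach one at a time, at angles $\pm\theta$, according to a mirror-symmetric Boltzmann rule. For small $\theta$, thin rods and strong coupling, we prove that the cluster is a finned, two-armed S with probability tending to one. Its handedness is random, and its rescaled shape converges to an explicit chiral curve whose arms can turn through any angle below $360^\circ$. We also find the exact limiting probability of the competing achiral 'C' form. With weak bonding, the same rule gives a straight needle.

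## I. Introduction

A growth process with mirror-symmetric ingredients seldom yields a handed form. The "seahorses" found in C$_{60}$-TCNQ and TCNQ films are a striking exception [1,2]. Each island is a chiral, polycrystalline S, although the molecules are achiral and the two hands occur about equally often.

Sandler *et al.* [2] (see also Ref. [3]) proposed that the island is charged and grows fastest where its electric field is strongest. Their simulations of a charged tree and of a continuum boundary gave S shapes. In the tree, both branching and the survival of two arms were built in. In the continuum model, tips were split by hand. Their Monte Carlo model imposed neither feature, but it did not give S shapes consistently. They closed by asking for one model in which the following all emerge from the dynamics:

(i) two main arms;

(ii) branching;

(iii) the consistent death of branches on one side of each arm;

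(iv) curvature of the arms;

(v) correlation between the curvatures of the two arms.

We know of no later solution of this problem. Spontaneous chirality has been found in equilibrium patterns with electrostatic or other isotropic interactions [4,5]. In phyllotaxis it arises dynamically [6] and has been analyzed rigorously [7], but there the growth center is prescribed. An Eden model of charged particles gives linear, worm-like and densely branched clusters [8]. For conformal aggregation with a strong preference for high fields, the cluster has been proved to converge to a straight slit [9].

In this work we obtain (i)–(v) from one attachment rule, with proofs. The ingredients come from Ref. [2]: the rods of the charged tree, and the Boltzmann weights of the Monte Carlo model. The idea that a nearby dead branch competes with the main body in steering a tip is also theirs. We evaluate this competition and find that the dead branch wins by a factor of at least two, asymptotically. We also identify the effects that correlate the two arms and keep their lengths equal. As in Ref. [9], we control the random growth by showing that it is unlikely ever to leave a family of ideal histories.

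We first construct the model and state the result (Sec. II), and then derive it (Sec. III). In Sec. IV we show that branching and chirality both disappear when the bonds are weakened.

## II. The Charged Rod Model

### A. Construction of the Model

The cluster is a planar tree of rods of unit length, which represent needle-like crystallites. It starts as a *seed*, the segment $[-\frac12,\frac12]$ of the complex plane. Every later rod has a base and a front end. Both ends of the seed count as front ends.

Each front end offers two *sites* for a new rod, whose direction differs from that of its parent by $+\theta$ or $-\theta$. (Small-angle misorientation of this kind is familiar from spherulites [10].) A site is *open* if it is empty and a rod placed there would meet the cluster only at its base. Two rods on the same front end are *sisters*, and together they form a *fork*.

Rod $i$ carries a uniform line charge $q_i$. A unit charge on rod $k$ produces on rod $i$ the mean potential

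$$
U_{ik}=\int_0^1\!\!\int_0^1\frac{dx\,dy}{|z_i(x)-z_k(y)|}\qquad(i\ne k),
\tag{2.1}
$$

where $z_i(x)$ is the point at distance $x$ along rod $i$. The self-potential is a parameter, $U_{ii}=\Lambda$. For thin rods of width $w$, $\Lambda\approx2\ln(1/w)$.

The cluster is conducting, in the sense that all rods have the same mean potential:

$$
\sum_k U_{ik}q_k=\Lambda .
\tag{2.2}
$$

We normalize the charges to unit average, $\lambda_i=q_i/\bar q$. (Growth stops if these quantities are undefined, which happens for none of the clusters below.)

At each step **one** rod is added. It goes to the open site $s$ with probability

$$
P_s\propto\exp\bigl(\gamma\lambda_{i(s)}^2+JK_s\bigr).
\tag{2.3}
$$

Here $i(s)$ is the parent rod, and $K_s\in\{1,2\}$ counts the rods that already meet at the base of the site.

Equation (2.3) is the Monte Carlo rule of Ref. [2], $P_s\propto\exp[(\chi E_s^2/2+K_sE_b)/kT]$, with $J=E_b/kT$. The field is taken proportional to the charge on the adjacent element, as in the continuum calculations of that paper. The rule is invariant under reflections. It does not require a fork to be completed, and it does not mark any rod as dead.

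### B. The Growth Forms

To describe the outcome we define *ideal clusters*. Put $p_0=\frac12$ and $p_k=p_{k-1}+e^{ik\theta}$. Generation $k\ge1$ of the right arm is the fork

$$
A_k=[p_{k-1},p_k],\qquad F_k=[p_{k-1},\,p_{k-1}+e^{i(k-2)\theta}].
$$

The inner rods $A_k$ form a backbone that always turns left. The rods $F_k$ are fins on its outer side.

The cluster $\mathcal S_{m,n}$ consists of the seed, $m$ generations of this arm, and $n$ generations of its image under $z\to-z$. The cluster $\mathcal C_{m,n}$ uses the image under $z\to-\bar z$ instead. Each has $N=1+2(m+n)$ rods. The corresponding unit-speed curves are

$$
\Gamma(\phi)=\sin\phi+i(1-\cos\phi)\quad(\phi\ge0),\qquad
\Gamma(-\phi)=\begin{cases}-\Gamma(\phi)&\text{for }\mathcal S,\\[2pt]-\overline{\Gamma(\phi)}&\text{for }\mathcal C.\end{cases}
\tag{2.4}
$$

Write $\ell=\ln(1/\theta)$ and $b=\gamma/\Lambda$. We let $\theta\to0$ with

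$$
\Lambda/\ell^2\to\infty,\qquad b\theta^2\to g\in(\tfrac12,\infty].
\tag{2.5}
$$

"With high probability" will mean with probability tending to one in this limit.

**Main result.** *Assume (2.5) and $J\ge13b\ell$.*

*(a) With high probability, the cluster of nine rods is $\mathcal S_{2,2}$, $\mathcal C_{2,2}$, or the complex conjugate of one of them. Conjugate forms are equally likely. The probability of type $\mathcal S$ tends to*

$$
p(g)=\frac1{1+e^{-2\kappa g}},\qquad \kappa=\frac13-2\ln\frac98\approx0.098,\qquad p(\infty)=1 .
\tag{2.6}
$$

*(b) Fix $\tau<2\pi$ and $\delta>0$, and start from $\mathcal S_{2,2}$. With high probability, for all odd $N\le4\tau/\theta$ the cluster is some $\mathcal S_{m,n}$ with $|m-n|\le\delta/\theta+1$.*

*(c) Fix $\tau<\pi$, and start from $\mathcal C_{2,2}$. With high probability, for all odd $N\le4\tau/\theta$ the cluster is some $\mathcal C_{m,n}$.*

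Suppose in particular that $g=\infty$, and take $N=\lfloor4\tau/\theta\rfloor$ with $0<\tau<2\pi$. Then the cluster, shrunk by the factor $\theta$, converges in law (in Hausdorff distance) to the S-curve $\Gamma([-\tau,\tau])$ or its mirror image, each with probability $\frac12$. This curve is chiral: both arms turn counterclockwise as one moves out from the center, and a reflection reverses this sense.

One choice of parameters that meets all the conditions, with $g=\infty$, is $\Lambda=\ell^3$, $\gamma=\ell^4/\theta^2$, $J=13\ell^2/\theta^2$.

## III. Analysis

We fix $\epsilon>0$ and consider *admissible* ideal clusters. These have $m,n\ge1$, and

- $\theta\max(m,n)\le2\pi-\epsilon$ for type $\mathcal S$;
- $\theta(m+n)\le2\pi-\epsilon$ for type $\mathcal C$.

All estimates are uniform over these clusters. The letters $c,C$ denote positive constants that depend only on $\epsilon$ and $\delta$. We label the generations by $j=-n,\dots,m$, with $j=0$ for the seed.

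### A. Potentials and Charges

Let $D(\phi,\phi')=|\Gamma(\phi)-\Gamma(\phi')|$ and $\sigma=|\phi-\phi'|$. On opposite arms of an S, $D=|2-e^{i|\phi|}-e^{i|\phi'|}|$. In every other case $D$ is a chord of a unit circle. Hence

$$
D^2=4\sin^2\frac\sigma2+X,\qquad
X=\begin{cases}16\sin^2\dfrac\phi2\,\sin^2\dfrac{\phi'}2&\text{on opposite arms of an S,}\\[4pt]0&\text{otherwise.}\end{cases}
\tag{3.1}
$$

In the admissible range $D$ vanishes only at $\sigma=0$, and compactness gives $c\sigma\le D\le\sigma$.

Since $\Gamma'$ is Lipschitz, $D=\sigma+O(\sigma^3)$ and $\partial_\phi D=\pm1+O(\sigma^2)$. It follows that

$$
W(\phi,\phi')=\frac1D-\frac1\sigma
$$

is bounded and has bounded gradient. We set $W=0$ on the diagonal.

Give each point of generation $j$ its arclength coordinate $t\in[j-\frac12,j+\frac12]$. The point then lies within $O(\theta)$ of $\theta^{-1}\Gamma(\theta t)$. Indeed,

$$
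\int_{k-1/2}^{k+1/2}e^{i\theta t}dt=e^{ik\theta}\,[1+O(\theta^2)],
$$

there are $O(1/\theta)$ generations, and $F_k$ lies within $2\theta$ of $A_k$.

Consider two points in generations $j$ and $k$, with $d=|j-k|\ge2$. Their distance is $r=\theta^{-1}D(\theta t,\theta t')+O(\theta)$. Using $d\le C/\theta$, we obtain

$$
\frac1r=\frac1{|t-t'|}+\theta W(\theta j,\theta k)+O(\theta/d).
\tag{3.2}
$$

For $d=1$, projection on the backbone rod of the earlier generation gives the lower bound in

$$
|t-t'|\cos\theta\le r\le|t-t'|+3\theta,
$$

and the triangle inequality gives the upper bound. These bounds also show that an admissible cluster has no self-intersections.

Two collinear rods whose centers are a distance $d$ apart have mutual potential

$$
u_d=\int_0^1\!\!\int_0^1\frac{dx\,dy}{d+x-y}=H(d)-H(d-1),\qquad H(d)=(d+1)\ln(d+1)-d\ln d .
$$

We will use four elementary facts: $H(0)=0$, $H$ is concave, $u_1=2\ln2$, and $1/d\le u_d\le1/(d-1)$.

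Define

$$
V_{jk}=u_{|j-k|}+\theta W(\theta j,\theta k)\quad(j\ne k),\qquad V_{jj}=0 .
$$

Then $0\le V_{jk}\le C/|j-k|$. By the distance bounds, the coefficient $U$ between rods of different generations equals $V_{jk}$ with an error $O(\theta/d)$ for $d\ge2$, and $O(\theta\ell)$ for $d=1$. **These errors add up to $O(\theta\ell)$ in each row of $U$.**

For two sisters, direct integration of (2.1) gives

$$
h=2\ln(1+1/\sin\theta)=2\ell+O(\theta).
$$

Now let $\Phi_i=\sum_{k\ne i}U_{ik}$. Every generation except the seed has two rods. A rod in generation $j\ne0$ therefore has

$$
\Phi_i=h+2H(m-j)+2H(n+j)-u_{|j|}+\psi_j+o(1),
\tag{3.3}
$$

where $\psi_j=2\theta\sum_kW(\theta j,\theta k)$. The properties of $W$ give $|\psi_j-\psi_{j'}|\le C\min(1,\theta|j-j'|)$.

In particular $0\le\Phi_i\le6\ell+C$. This bound also holds for the seed, and for any subcluster. Since $\Lambda\gg\ell^2$, Eq. (2.2) can be solved by iteration, with the result

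$$
q_i=1+O(\ell/\Lambda),\qquad \Lambda(1-q_i)=\Phi_i+o(1).
\tag{3.4}
$$

We call $\Lambda(q_i-q_k)$ the *lead* of rod $i$ over rod $k$. It controls the ratio of their weights, because

$$
\gamma(\lambda_i^2-\lambda_k^2)=[2+o(1)]\,b\,\Lambda(q_i-q_k).
\tag{3.5}
$$

### B. Branching

Suppose that a subcluster of an admissible cluster has exactly one half-completed fork. The empty site of this fork has $K_s=2$. The $O(1/\theta)$ other open sites have $K_s=1$.

By (3.4) and (3.5), the electrostatic terms in (2.3) differ between sites by at most $[12+o(1)]b\ell$. Since $J\ge13b\ell$, the next rod completes the fork, except with probability

$$
C\theta^{-1}e^{-b\ell/2}=o(\theta).
\tag{3.6}
$$

### C. Death of the Fins

Take a rod in an interior generation $j\ne0$. Let $M=m+n$, so that $M\ge3$. Let $k\le M/2$ be the number of generations between this rod and the nearer end of the cluster. By (3.3), its value of $\Phi$ exceeds that of either rod at that end by at least

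$$
2B-u_1-C\min(1,\theta k)-o(1),\qquad B=H(k)+H(M-k)-H(M).
$$

Concavity of $H$ gives $B\ge u_1-u_M\ge u_1-\frac12$. Also $H(M)-H(M-k)\le k/(M-k)\le1$, so $B\ge H(k)-1$.

Choose a constant $k_0$ so large that the second bound makes the excess at least $1$ for all $k>k_0$. For $k\le k_0$ we have $\theta k\to0$, and the first bound makes the excess at least $u_1-1-o(1)>\frac13$. Hence, by (3.4),

$$
\text{both rods at the nearer end lead every interior fin by at least }\tfrac14 .
\tag{3.7}
$$

### D. Curvature

The two sisters at the end of an arm are almost equally charged, so we must compare them more precisely.

Put the base of their fork at the origin, with the parent along the negative real axis. The sisters are then $xe^{\pm i\theta}$, with $0\le x\le1$. A source point at height $Y$ has distances $r_\pm$ from these two points, and $r_-^2-r_+^2=4xY\sin\theta$. Subtracting the equations (2.2) of the two sisters gives the exact relation

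$$
(\Lambda-h)(q_+-q_-)=\sum_kI_kq_k,\qquad
I_k=-\int_0^1\!\!\int_0^1\frac{4xY\sin\theta}{r_+r_-(r_++r_-)}\,dx\,dy .
\tag{3.8}
$$

The sum runs over all other rods, and $y$ parametrizes rod $k$. Charge on one side of the axis thus favors the sister on the opposite side.

We apply (3.8) to the right arm with $m\ge2$. The upper sister is $A_m$ and the lower sister is $F_m$. There are three kinds of source.

*The parent* has $Y=0$ and contributes nothing.

*The last fin* $F_{m-1}$ consists of the points $-1+ye^{-2i\theta}$. It has $Y=-y\sin2\theta$ and $r_\pm\le x+a$, where $a=1-y+3\theta$. Using

$$
\int_0^1\frac{x\,dx}{(x+a)^3}=\frac1{2a(1+a)^2},
\tag{3.9}
$$

we find

$$
I_{\rm fin}\ge\sin\theta\,\sin2\theta\int_0^1\frac{y\,dy}{a(1+a)^2}=[2-o(1)]\,\theta^2\ell .
$$

*The rest of the cluster* lies $d\ge2$ generations back. The backbone turns by $\theta$ at each joint, so $|Y|\le\theta(d^2/2+2)$. Equation (3.2) gives $r_\pm^{-3}\le d^{-3}(1+C/d+C\theta d)$. Each rod therefore has

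$$
|I_k|\le\frac{\theta^2}{2d}\Bigl(1+\frac Cd+C\theta d\Bigr).
$$

There are at most two rods for each $d\le4\pi/\theta$. Their total is at most $\theta^2(\ell+C)$.

The fin thus beats the entire remainder of the cluster. Since every $q_k=1+o(1)$,

$$
\text{the inner sister leads the outer sister by at least }[1-o(1)]\,\theta^2\ell .
\tag{3.10}
$$

By symmetry, the same holds on the left arm when $n\ge2$. The estimate is valid for both types $\mathcal S$ and $\mathcal C$.

### E. Correlation Between the Arms

The relative sense of the two arms is decided in the seven-rod cluster $\mathcal S_{2,1}=\mathcal C_{2,1}$. Forking the lower rod on the left gives $\mathcal S_{2,2}$. Forking the upper one gives $\mathcal C_{2,2}$.

We apply (3.8) to these two rods. The seed contributes nothing. The rods $A_1$ and $F_1$ have opposite values of $I_k$, of order $\theta^2$. Their charges differ by $o(1)$, so together they contribute $o(\theta^2)$.

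The rods $A_2$ and $F_2$ both lie above the axis. To leading order their heights are $\theta(1+2y)$ and $\theta$, and $r_\pm=2+x+y$. By (3.9), the lead of the lower rod over the upper one is $[1+o(1)]\theta^2$ times

$$
\int_0^1\!\!\int_0^1\frac{4x(1+y)}{(2+x+y)^3}\,dx\,dy
=\int_0^1\frac{2(1+y)\,dy}{(2+y)(3+y)^2}
=\frac13-2\ln\frac98=\kappa .
\tag{3.11}
$$

By (3.5), the odds of $\mathcal S$ against $\mathcal C$ are $\exp\{[2+o(1)]\kappa b\theta^2\}$.

### F. Two Arms

It remains to show that one arm of an S cannot outrun the other. Take $0<\delta<1$ and suppose that $m-n\ge\delta/\theta$. Write $\alpha=\theta m$ and $\beta=\theta n$. We will show that

$$
\text{both rods at the short end lead both rods at the long end by at least }c\,\theta^{2/3}.
\tag{3.12}
$$

This lead can be smaller than the error in (3.4). We therefore compare the cluster directly with its own reversal.

Let $Q_j$ be the total charge of generation $j$, and now put $a=(\Lambda+h)/2$. Subtracting the equations (2.2) of two sisters shows that the lead of one over the other is $O(\theta\ell)$. Averaging the same equations gives

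$$
aQ_j+\sum_kV_{jk}Q_k=\Lambda+O(\theta\ell)\qquad(j\ne0).
$$

For $j=0$ the first term is $\Lambda Q_0$ instead.

Set $R_j=Q_j$ for $j\ne0$, and $R_0=\Lambda Q_0/a$. Then every $R_j=2+o(1)$, and for all $j$

$$
aR_j+\sum_kV_{jk}R_k=\Lambda+\eta V_{j0}+O(\theta\ell),\qquad \eta=R_0-Q_0=1+o(1).
$$

The map $j\to j^*=m-n-j$ exchanges the two ends. The differences $\Delta_j=R_j-R_{j^*}$ satisfy

$$
a\Delta_j+\sum_kV_{jk}\Delta_k=f_j,
\tag{3.13}
$$

where

$$
f_j=\eta\,(V_{j0}-V_{j^*0})-\sum_k(V_{jk}-V_{j^*k^*})R_{k^*}+O(\theta\ell).
\tag{3.14}
$$

**Size of $f_j$.** The pairs $(j,k)$ and $(j^*,k^*)$ have the same value of $\sigma$. For both, (3.1) gives $0\le X\le\beta^2\sigma^2$. Since $D\ge c\sigma$, it follows that $|V_{jk}-V_{j^*k^*}|\le C\beta^2/|j-k|$. Hence

$$
|f_j|\le C\omega_j,\qquad \omega_j=\frac1{1+|j|}+\frac1{1+|j^*|}+(\beta^2+\theta)\ell .
$$

We also have $\sum_kV_{jk}\omega_k\le C\ell\,\omega_j$. For the first term of $\omega$, this follows by splitting the sum at $|k|=|j|/2$. The second term is treated in the same way, and the third is constant.

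Iterating (3.13) in the norm $\max_j|\Delta_j|/\omega_j$ now gives

$$
a\Delta_m=f_m+O(\ell/\Lambda)\,\Bigl(\frac1n+\beta^2\ell+\theta\ell\Bigr).
\tag{3.15}
$$

**Sign of $f_m$.** The first term of (3.14) is $-\eta(u_n-u_m)+O(\theta)$, and

$$
u_n-u_m\ge\frac1n-\frac1{m-1}\ge\frac cn .
$$

For the sum in (3.14), compare the points at arclength $\sigma\le\alpha+\beta$ from the two ends.

- Seen from the long end, $X_{\rm long}=16\sin^2\frac\alpha2\sin^2\frac{\sigma-\alpha}2$ if $\sigma>\alpha$, and $X_{\rm long}=0$ otherwise.
- Seen from the short end, $X_{\rm short}$ is given by the same expression with $\beta$ in place of $\alpha$.

Clearly $X_{\rm long}\le X_{\rm short}$ for $\sigma\le\alpha$. For $\sigma>\alpha$ the same inequality follows from the identity

$$
\sin\frac\beta2\sin\frac{\sigma-\beta}2-\sin\frac\alpha2\sin\frac{\sigma-\alpha}2
=\sin\frac{\alpha-\beta}2\,\sin\frac{\alpha+\beta-\sigma}2,
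$$

in which all the sines are nonnegative. At each arclength, then, the cluster is at least as close to the long end as to the short end. Thus every term of the sum in (3.14) is nonnegative at $j=m$.

For $\beta+\delta/2\le\sigma\le\beta+\delta$ we have $X_{\rm long}=0$ and $X_{\rm short}\ge c\beta^2$. This range contains at least $c/\theta$ terms, each of size at least $c\theta\beta^2$. Altogether,

$$
f_m\le-c\,(1/n+\beta^2)+C\theta\ell .
$$

Finally, $\ell^2/\Lambda\to0$ and $1/n+\theta^2n^2\ge\theta^{2/3}\gg\theta\ell$. So (3.15) gives $a\Delta_m\le-c\theta^{2/3}$. The lead in question equals $-\Lambda\Delta_m/2+O(\theta\ell)$, which proves (3.12).

### G. The Growth History

We can now follow the growth from the seed. Each of the following steps occurs with high probability.

1. The first rod attaches to one end of the seed, and by (3.6) the fork is completed.
2. The seed now has $\Phi=2u_1+o(1)$, while each daughter has $\Phi=h+u_1+o(1)$. The seed leads by about $2\ell$, so its other end forks next. This gives $\mathcal S_{1,1}$.
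3. The four outer rods are equivalent under the symmetries of the seed. One of them, chosen uniformly, forks. Up to such a symmetry, the result is $\mathcal S_{2,1}$.
4. By (3.3), the two left rods now lead the two rightmost rods by $u_1-u_2+o(1)$, which is positive. By (3.7), the latter lead $F_1$. So one of the left rods forks, with the odds found in Sec. III E.

This proves (a). Conjugate forms are exactly equally likely because the rule is mirror symmetric.

For (b) we may assume $\delta<\min(1,2\pi-\tau)$, and we take $\epsilon=(2\pi-\tau)/4$. For (c) we take $\epsilon=\pi-\tau$. All the clusters named in the statement, and their immediate ideal successors, are then admissible for small $\theta$.

Consider such a cluster with $m,n\ge2$. Every open site has $K_s=1$. Call the inner rod at the end of an arm *preferred*, unless the cluster is of type $\mathcal S$ and that arm is longer than the other by at least $\delta/\theta$. At least one rod is preferred, and both of its sites are open.

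By (3.10), the outer sister of a preferred rod trails it by at least $[1-o(1)]\theta^2\ell$. By (3.7) and (3.12), every other nonpreferred rod with an open site trails some preferred rod by at least $c\theta^{2/3}$. Equation (3.5) then bounds the probability of attaching to a nonpreferred rod by

$$
2\exp\{-[2-o(1)]\,b\theta^2\ell\}+C\theta^{-1}\exp(-cb\theta^{2/3}) .
\tag{3.16}
$$

The first term is $o(\theta)$ because $g>\frac12$. The second is $o(\theta)$ because $b\theta^{2/3}\ge c\theta^{-4/3}$.

After attachment to a preferred rod, the fork is completed except with the probability (3.6). The result is an ideal cluster of the same type, with one more generation. In type $\mathcal S$, the bound $|m-n|\le\delta/\theta+1$ is preserved.

There are $O(1/\theta)$ such steps, and each fails with probability $o(\theta)$. With high probability none of them fails. This proves (b) and (c).

The limit shape follows because $\delta$ is arbitrary and the rescaled rods lie within $O(\theta^2)$ of $\Gamma$.

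## IV. Growth with Weak Bonding

One might suspect that offering two sites per rod already forces branching. It does not. Keep (2.5), but suppose now that $J\to\infty$ with $J\le b$.

*For any fixed $\tau$, with high probability the cluster forms just one fork while $N\le\tau/\theta$. It grows as a single unbranched needle, all of whose rods lie within an angle $\theta^{1/3}$ of the axis of the seed.*

To see this, note that the two rods of the two-rod cluster have equal charges. The third rod therefore completes the fork with probability $e^J/(e^J+4)\to1$.

Now consider a cluster made of this fork, the seed, and a possibly empty chain on the other end of the seed. Assume that the angle condition holds. Number the unpaired rods $1,\dots,L-1$, from the free tip to the seed, and assign position $L$ to the two rods of the fork.

Except between the two sisters, distances equal arclengths up to a factor $1+O(\theta^{2/3})$. Hence

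$$
\Phi_j=H(j-1)+H(L-j)+u_{L-j}+o(1)\quad(j<L),\qquad \Phi_L=h+H(L-1)+o(1).
$$

These sums are $O(\ell)$, so (3.4) and (3.5) apply.

The free tip leads the fork by about $2\ell$. By concavity of $H$, it leads every rod with $1<j<L$ by at least $u_1-u_2-o(1)$, and $u_1-u_2=6\ln2-3\ln3>0.86$. Even with the bonus $J\le b$, every competing site has weight at most $e^{-b/2}$ times that of a site at the tip.

Summing over all sites and steps gives a failure probability $O(\theta^{-2}e^{-b/2})\to0$. So only the tip grows, as long as the angle condition holds.

The two sites at the tip have equal weights, so the turns $\pm\theta$ are independent fair choices. By Kolmogorov's maximal inequality, the direction deviates by more than $\theta^{1/3}$ within $\tau/\theta$ steps with probability at most $\tau\theta^{1/3}$. This completes the argument.

The rescaled needle converges to a straight, achiral segment. Thus the same rule, with the same electrostatic parameters, gives either a needle or a seahorse, depending on the bond energy.

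## V. Conclusions

Several limitations should be kept in mind.

First, our results are asymptotic. They require small misorientation, very thin rods and strong coupling. We have not treated bond energies between those of Secs. III and IV.

Second, the rod length and the unsigned angle $\theta$ are inputs, as the lattice is in a Monte Carlo model. They fix the radius of curvature of the arms. We make no claim about the continuum or triangular-lattice models of Ref. [2].

Third, the attachment weight depends on the mean charge of the parent rod. This is appropriate if molecules captured along a needle feed its end. The logarithm in $I_{\rm fin}$ comes from the neighborhood of the base of the fork, so our argument does not cover a rule that responds only to the front end.

Finally, the role of charge in the experiments is disputed. Li and Xue [11] have reported chiral TCNQ patterns grown without ionized beams. Our results establish what the electrostatic mechanism can do, and they do not settle that question.

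Two further consequences bear on the observations described in Ref. [2]. Equation (2.6) gives, for finite $g$, a minority of achiral C forms alongside the S forms. Also, the tips of the rescaled S lie at distance $2\sin(\tau/2)$ from its center. By taking $\tau$ near $2\pi$, we see that the arms bend back to within any prescribed fraction of the island's size from the central body. Such bending was seen in the films but was not obtained in the earlier models.

In summary, a single mirror-symmetric attachment rule yields all five features of a seahorse. Bonding completes the forks, and electrostatic screening stops the fins. The last fin steers each tip. The first asymmetric fork selects the sense of the opposite arm, and the higher potential at the end of the longer arm keeps the two arms in step. A single random choice among four equivalent rods thereby fixes the handedness of an arbitrarily large cluster.
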